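\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,array}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{note}[theorem]{Note}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}

\title{Lie--Hamilton systems on the plane:\\
a direct proof of the local classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
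Around generic points, the nonzero finite-dimensional Lie algebras of
Hamiltonian vector fields on the plane fall into twelve classes. This was
proved by Ballesteros, Blasco, Herranz, de Lucas and Sard\'on by testing the
twenty-eight classes in the classification of all planar Lie algebras of vector
fields. We give a short proof that uses no classification of vector fields. The
normal coordinates are built from the Hamiltonian functions: from an abelian
ideal when there is one, and from the Casimir function otherwise. The compatible
symplectic forms, the Lie--Hamilton algebras and the equivalences among
$\fsl(2)$-Lie--Hamilton systems follow as well.
\end{abstract}

\section{Introduction}

Many nonautonomous differential equations, among them the Riccati,
Milne--Pinney and Kummer--Schwarz equations, are governed by a $t$-dependent
vector field that stays in a finite-dimensional Lie algebra. They are known as
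\emph{Lie systems}, and as \emph{Lie--Hamilton systems} when that algebra
consists of Hamiltonian vector fields. On the plane, Lie--Hamilton systems fall
locally into twelve classes. This classification is due to Ballesteros, Blasco,
Herranz, de Lucas and Sard\'on \cite{BBHLS}, and it is the central
classification theorem of Sard\'on's thesis \cite[Chapter 3]{Sa}.

The proof in \cite{BBHLS,Sa} has two stages. It first invokes the
classification of all finite-dimensional Lie algebras of planar vector fields,
due to Lie and to Gonz\'alez-L\'opez, Kamran and Olver \cite{GKO} (the GKO
classification). It then decides which of the twenty-eight classes preserve an
area form, using a criterion on integrating factors. Most of the work lies in
the first stage. Azad, Biswas and their coauthors have shortened Lie's part of
it, for complex analytic fields, by means of representation theory
\cite{ABMS,ABM,ABFM,ABS}. That route still classifies all planar algebras, and
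it leaves the real forms and the second stage to be done. Lange and de Lucas
\cite{LL} give geometric models for the transitive classes, taking the list as
known. A seminar talk of de Lucas \cite{dL} concerns the analytic version of the
problem; we know only its title and outline, and make no comparison with it.

Here both stages are replaced by one argument, which takes about two pages and
applies directly to smooth vector fields. It rests on the fact that two
functions on a symplectic surface commute exactly when their Hamiltonian vector
fields are parallel. This rules out semisimple algebras of dimension greater
than three. If instead there is an abelian ideal, its Hamiltonians provide
Darboux coordinates in which every Hamiltonian is either quadratic or of the
form $a(x)y+b(x)$, and the list can be read off.

Several ingredients have precedents. Projecting to the line and comparing orders
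of vanishing goes back to Lie, and our treatment of $a(x)y+b(x)$ parallels the
classification of Lie algebras of first-order differential operators in one
variable \cite{Mi,KO}. Our argument with roots is a Hamiltonian form of the
principle that the dimension of a Cartan subalgebra of vector fields equals its
geometric rank; see \cite[Section 2]{ABS}. The Casimir invariant was used to
separate the $\fsl(2)$ classes in \cite{BHLS,LL}, and the simple classes are
realized on coadjoint orbits in \cite{LL}. Commutativity of centralizers plays a
similar role in the classification, up to abstract isomorphism, of the
finite-dimensional Lie subalgebras of the Weyl algebra \cite{RST}. No result
from these works is used in the proof.

The paper is organized as follows. Section 2 fixes the notation and proves two
preparatory facts. Section 3 states and proves the classification, whose classes
are displayed in the Appendix. Section 4 recovers the accompanying results of
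\cite{Sa}, and Section 5 contains some final comments.

\section{General definitions and properties}

In this section we pass from vector fields to their Hamiltonian functions. All
objects are smooth, and real unless stated otherwise.

\begin{definition}
Let $V$ be a finite-dimensional Lie algebra of vector fields on an open subset
of $\R^2$. Its \emph{rank} at $q$ is $\dim\{Y(q):Y\in V\}$. A point is
\emph{generic} if the rank is constant near it.
\end{definition}

\begin{definition}
The \emph{minimal Lie algebra} $V^X$ of a $t$-dependent vector field $X$ is the
Lie algebra generated by the fields $X_t$. We call $X$ a \emph{Lie--Hamilton
system} if $V^X$ is finite-dimensional and consists of Hamiltonian vector fields
for some Poisson structure. A \emph{Lie--Hamilton algebra} of $X$ is a
finite-dimensional Lie algebra of functions generated by a choice of
Hamiltonians $h_t$ for the $X_t$.
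\end{definition}

We use three textbook facts on finite-dimensional Lie algebras \cite{Kn}.
\begin{itemize}
\item[(T1)] A Lie algebra that is not semisimple has a nonzero abelian ideal.
\item[(T2)] The radical has a complementary semisimple subalgebra (Levi's
theorem).
\item[(T3)] The roots of a complex semisimple Lie algebra span the dual of a
Cartan subalgebra. If the latter has dimension one, the algebra is $\fsl(2,\C)$,
whose real forms are $\fsl(2):=\fsl(2,\R)$ and $\fso(3)$.
\end{itemize}

\subsection{Hamiltonian functions around a generic point}

Fix a generic point $p$ of $V$. From now on, functions and vector fields are
germs at $p$. If the rank is zero then $V=0$, so we assume it is positive.
Suppose that $V$ consists of Hamiltonian vector fields. The Poisson bivector is
then nonzero at $p$, so it comes from a symplectic form $\omega$. We put
\[
\iota_{X_h}\omega=\dd h,\qquad \{f,g\}=X_fg,\qquad\text{so that}\quad
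[X_f,X_g]=X_{\{f,g\}}.
\]
The space $\cH=\{h:X_h\in V\}$ is a finite-dimensional Lie algebra. It contains
the constants as a central ideal, and $\cH/\R\simeq V$.

Since $\{f,g\}=\omega(X_g,X_f)$ and the dimension is two,
\begin{equation}\label{parallel}
\{f,g\}=0\quad\Longleftrightarrow\quad X_f\wedge X_g=0 .
\end{equation}
This also holds for complex-valued functions. Two functions $x,y$ with
$\{y,x\}=1$ are \emph{Darboux coordinates}, that is, $\omega=\dd x\wedge\dd y$.
In such coordinates
\begin{equation}\label{darboux}
X_h=h_y\partial_x-h_x\partial_y,\qquad \{y,h\}=h_x,\qquad \{h,x\}=h_y .
\end{equation}
Any function $x$ with $\dd x(p)\neq0$ belongs to such a pair, as one sees by
rectifying $X_x$. We subtract constants so that Darboux coordinates vanish at
$p$.

\begin{example}\label{CK}
Let $c\in\R$. On the half-plane $w>0$, the vector fields
\begin{equation}\label{model}
Y_1=\partial_u,\qquad Y_2=u\partial_u+w\partial_w,\qquad
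Y_3=(u^2-cw^2)\partial_u+2uw\partial_w
\end{equation}
span a copy of $\fsl(2)$. For $\omega=w^{-2}\dd u\wedge\dd w$ they have the
Hamiltonians $h_1=-1/w$, $h_2=-u/w$ and $h_3=-(u^2+cw^2)/w$, which satisfy
\begin{equation}\label{sl2}
\{h_1,h_2\}=h_1,\qquad \{h_1,h_3\}=2h_2,\qquad \{h_2,h_3\}=h_3
\end{equation}
and $h_1h_3-h_2^2=c$. Rescaling $w$ reduces $c$ to $1$, $-1$ or $0$. We then
obtain the classes P$_2$, I$_4$ and I$_5$ of the Appendix by taking,
respectively,
\[
(x,y)=(u,w),\qquad (x,y)=(u+w,u-w),\qquad (x,y)=(u,\sqrt w).
\]
\end{example}

The next lemma is what lets us dispense with analyticity.

\begin{lemma}\label{flat}
Suppose that $V$ has rank two at $p$.
\begin{itemize}
\item[(a)] Every nonzero element of $\cH$ has a nonzero Taylor series at $p$.
\item[(b)] Every ideal $\cA\supsetneq\R$ of $\cH$ contains a function $x$ with
$\dd x(p)\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
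We claim that an ideal $I$ of $\cH$ whose elements vanish at $p$ is zero. For
$g\in\cH$ we have $X_gI\subset I$. Along the integral curve of $X_g$ through
$p$, the elements of a basis of $I$ therefore solve a homogeneous linear system
with zero initial data, and so they vanish. These curves fill a neighbourhood of
$p$ because the rank is two. This proves the claim.

For (a), apply the claim to the ideal of elements with zero Taylor series. For
(b), suppose that $\dd f(p)=0$ for all $f\in\cA$. Then $\{\cH,\cA\}$ vanishes at
$p$, so $\{f\in\cA:f(p)=0\}$ is an ideal. It is zero by the claim, whence
$\cA=\R$.
\end{proof}

\subsection{Lie--Hamilton algebras}

\begin{proposition}\label{LH}
Let $V=V^X$. If $1\in\{\cH,\cH\}$, the only Lie--Hamilton algebra of $X$ at $p$
is $\cH$. Otherwise, its Lie--Hamilton algebras at $p$ are, up to isomorphism,
exactly $V$ and $\cH\simeq V\oplus\R$.
\end{proposition}

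\begin{proof}
A Lie--Hamilton algebra is a subalgebra of $\cH$ that maps onto $V$. It is thus
$\cH$ or a hyperplane complementary to $\R$. As $\R$ is central, such a
hyperplane is a subalgebra if and only if it contains $\{\cH,\cH\}$, so one
exists if and only if $1\notin\{\cH,\cH\}$. It is then isomorphic to $V$, it
splits $\cH$ as $V\oplus\R$, and it is realized by choosing all $h_t$ in it.

To realize $\cH$, write $X_t=\sum_ib_i(t)X_{h_i}$ in a basis of $V$. Put
$h_t=\sum_ib_i(t)h_i+b(t)$, where $b$ is not a linear combination of the $b_i$.
No hyperplane complementary to $\R$ contains all these $h_t$.
\end{proof}

\section{Local classification}

In this section we prove the classification of \cite{BBHLS,Sa} in the following
form.

\begin{theorem}\label{main}
Let $V$ be a finite-dimensional Lie algebra of vector fields on an open subset
of $\R^2$, and let $p$ be a generic point of positive rank.
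\begin{enumerate}
\item Near $p$, the algebra $V$ consists of Hamiltonian vector fields for some
Poisson structure if and only if a local diffeomorphism takes it to a member of
one of the twelve classes in the Appendix. This class is unique.
\item In the coordinates of the Appendix, the Poisson structures with this
property are exactly those given by nonzero constant multiples of the listed
symplectic forms.
\item If $V=V^X$, the Lie--Hamilton algebras of $X$ at $p$ are, up to
isomorphism, exactly the listed ones.
\end{enumerate}
\end{theorem}

We first assume that $V$ is Hamiltonian and find its normal form. By (T1), there
are three possibilities: $V$ has rank one, it has rank two and a nonzero abelian
ideal, or it has rank two and is semisimple.

\subsection{Lie algebras of rank one}

By \eqref{parallel}, $\cH$ is abelian. Choose $x\in\cH$ with $\dd x(p)\neq0$ and
complete it to Darboux coordinates. Every $h\in\cH$ satisfies $h_y=\{h,x\}=0$.
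Hence
\[
V=\langle\partial_y,\xi_1(x)\partial_y,\dots,\xi_r(x)\partial_y\rangle .
\]
This is I$_{12}$ if $r\ge1$. If $r=0$, it is I$_1$ after exchanging $x$ and $y$.

\subsection{Lie algebras of rank two with an abelian ideal}\label{ab}

Let $A$ be a nonzero abelian ideal of $V$ of least dimension, and let $\cA$ be
its preimage in $\cH$. Then $\cA$ is an ideal and $\{\cA,\cA\}\subset\R$.

\subsubsection*{The case $\{\cA,\cA\}=\R$: classes P$_1$ and P$_5$}

Choose $x,y\in\cA$ with $\{y,x\}=1$. By \eqref{darboux}, the elements of $\cA$
have constant partial derivatives, so $\cA=\langle1,x,y\rangle$. The partial
derivatives of any $h\in\cH$ lie in $\cA$, so $h$ is a polynomial of degree at
most two. Thus $V$ is the sum of $A=\langle\partial_x,\partial_y\rangle$ and an
algebra $\mathfrak l\subset\fsl(2)$ of linear vector fields.

By the minimality of $A$, the algebra $\mathfrak l$ preserves no line. A
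two-dimensional subalgebra of $\fsl(2)$ does preserve a line. Hence either
$\mathfrak l=\fsl(2)$, which gives P$_5$, or $\mathfrak l$ is spanned by a
traceless matrix without real eigenvalues. In the latter case a linear change of
coordinates gives $\mathfrak l=\langle y\partial_x-x\partial_y\rangle$, and we
obtain P$_1$.

\subsubsection*{The case $\{\cA,\cA\}=0$: classes I$_{14A}$, I$_{14B}$, I$_8$
and I$_{16}$}

By Lemma \ref{flat}(b), there are Darboux coordinates with $x\in\cA$. The
elements of $\cA$ commute with $x$, so they depend on $x$ alone. For $h\in\cH$
we have $h_y=\{h,x\}\in\cA$, and therefore
\[
h=a(x)y+b(x),\qquad a\in\cA .
\]
Let $F$ be the space of elements of $\cH$ that depend on $x$ alone. The fields
$X_h$ project to the $x$-line, where they form a Lie algebra $L\simeq\cH/F$ of
vector fields $a(x)\partial_x$. Since $\{h,f\}=af'$ for $f\in F$, the algebra
$L$ preserves $F$.

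By Lemma \ref{flat}(a), the nonzero elements of $F$ vanish at $0$ to finite
order. As $\dim F<\infty$, some $f\in F$ has the largest order $m$, and $m\geq1$
because $x\in F$. Let $a\partial_x\in L$ be nonzero. Then $a\in F$ has a finite
order $k$, and $af'\in F$ has order $m+k-1$, so $k\le1$. Consequently
\[
a\partial_x\longmapsto\big(a(0),a'(0)\big)\quad\text{is injective on }L .
\]
Since $V$ has rank two, some element of $L$ is nonzero at $0$. Thus $\dim L$ is
$1$ or $2$. If it is $2$, the elements that map to $(1,0)$ and $(0,1)$ have a
bracket that is nonzero at $0$, and this bracket spans $[L,L]$.

Let $a_0\partial_x$ span $L$ in the first case and $[L,L]$ in the second, so
that $a_0(0)\ne0$. Lift it to $h_0=a_0y+b_0\in\cH$ with $h_0(p)=0$, and pass to
the new Darboux coordinates
\[
\Big(\int_0^x\frac{\dd s}{a_0(s)},\ h_0\Big),
\]
which we again call $(x,y)$. This reparametrizes the $x$-line and does not change
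$F$ or $m$. The Hamiltonians keep the form $a(x)y+b(x)$. Now $y\in\cH$, and $F$
is stable under $\dd/\dd x$.

\smallskip
\emph{If $\dim L=1$}, then $\cH=\langle y\rangle\oplus F$ and
\[
V=\langle\partial_x\rangle\oplus\{\eta(x)\partial_y:\eta\in E\},\qquad
E=\{g':g\in F\}\neq0 .
\]
The space $E$ is stable under $\dd/\dd x$. By the Cayley--Hamilton theorem, it
is the solution space of a homogeneous linear equation of order $r=\dim E$ with
constant coefficients. This is I$_{14A}$ if $1\notin E$, and I$_{14B}$ if
$1\in E$.

\smallskip
\emph{If $\dim L=2$}, then $[\partial_x,L]\subset\langle\partial_x\rangle$ gives
$L=\langle\partial_x,x\partial_x\rangle$. Hence
$\cH=\langle y,xy+b(x)\rangle\oplus F$ for some $b$. The function $xf'-mf\in F$
has order greater than $m$, so it is zero, and $f$ is a nonzero multiple of
$x^m$. Differentiating, we get $1,x,\dots,x^m\in F$. These functions span $F$,
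because no nonzero element of $F$ has order greater than $m$.

Next, $\{y,xy+b\}=y+b'$ shows that $b'\in F$. Modulo $F$ we may thus take
$b=\kappa x^{m+1}$ with $\kappa\in\R$. Replacing the coordinate $y$ by
$y+\kappa x^m$, we arrive at
\[
\cH=\langle y,xy,1,x,\dots,x^m\rangle .
\]
This is I$_8$ if $m=1$, and I$_{16}$ with $r=m-1$ if $m\geq2$.

\subsection{Semisimple Lie algebras of rank two}\label{ss}

Rank still refers to the rank of the vector fields at $p$. By (T2),
$\cH=\R\oplus\cS$ for a subalgebra $\cS\simeq V$. We view $\cS\otimes\C$ as a
Lie algebra of complex-valued functions.

Suppose that a Cartan subalgebra of $\cS\otimes\C$ has dimension at least two.
By (T3), it contains $t_1,t_2$ for which there are nonzero root vectors
$e_1,e_2$ with $\{t_i,e_j\}=\delta_{ij}e_j$. Since $\{t_1,t_2\}=0$, the fields
$X_{t_1}$ and $X_{t_2}$ are parallel by \eqref{parallel}. Hence
\[
0=\det\big(X_{t_i}e_j\big)=e_1e_2 .
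\]
This contradicts Lemma \ref{flat}(a), because formal power series have no zero
divisors. By (T3) again, $V$ is isomorphic to $\fso(3)$ or to $\fsl(2)$.

\subsubsection*{The case $\fso(3)$: class P$_3$}

Take a basis of $\cS$ with $\{h_i,h_j\}=\sum_k\epsilon_{ijk}h_k$. The function
$h_1^2+h_2^2+h_3^2$ is annihilated by $V$, so it is constant. The $\dd h_i$ span
the cotangent space at $p$, so $J=(h_1,h_2,h_3)$ is a local diffeomorphism into
a sphere centred at the origin. The relations
$X_{h_i}h_j=\sum_k\epsilon_{ijk}h_k$ say that $J$ takes $V$ to the infinitesimal
rotations of this sphere. In stereographic coordinates, these are the fields of
P$_3$.

\subsubsection*{The case $\fsl(2)$: classes P$_2$, I$_4$ and I$_5$}

Take a basis of $\cS$ satisfying \eqref{sl2}. The function $c=h_1h_3-h_2^2$ is
annihilated by $V$, so it is constant. As $V$ has rank two, some bracket in
\eqref{sl2} is nonzero at $p$, and thus some $h_i$ is nonzero at $p$. The
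automorphism $\exp(-s\,\mathrm{ad}\,h_3)$ takes $h_1$ to $h_1+2sh_2+s^2h_3$, so
we may assume that $h_1(p)\neq0$.

Put $u=h_2/h_1$ and $w=1/h_1$. The relations \eqref{sl2} give
\[
X_{h_1}(u,w)=(1,0),\qquad X_{h_2}(u,w)=(u,w),\qquad
X_{h_3}(u,w)=(u^2-cw^2,\,2uw).
\]
The first two vectors are independent, so $(u,w)$ are coordinates. Changing the
sign of $w$ if necessary, we are in Example \ref{CK}. Thus $V$ is P$_2$, I$_4$
or I$_5$ according as $c>0$, $c<0$ or $c=0$.

\subsection{End of the proof of Theorem \ref{main}}

Every Hamiltonian $V$ has now been put in one of the twelve classes. Conversely,
differentiating the functions in the Appendix gives $\iota_{Y}\omega=\dd h$ for
each listed field $Y$, so all twelve classes are Hamiltonian.

\smallskip
\emph{Symplectic forms.} Any other symplectic form is $\varphi\omega$ with
$\varphi$ nowhere zero. It is preserved by $V$ if and only if $V\varphi=0$. In
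rank two this means that $\varphi$ is constant. For I$_1$ and I$_{12}$ it means
that $\varphi$ depends only on $y$ and only on $x$, respectively. This proves
part 2.

\smallskip
\emph{Lie--Hamilton algebras.} In P$_1$, P$_5$, I$_8$, I$_{14B}$ and I$_{16}$ we
have $x,y\in\cH$, so $1\in\{\cH,\cH\}$. In the other classes, $\{\cH,\cH\}$ is
$0$ (rank one), $\cS$ (semisimple) or $E$ (class I$_{14A}$), and it does not
contain $1$. Part 3 follows from Proposition \ref{LH}.

\smallskip
\emph{Uniqueness of the class.} Only I$_1$ and I$_{12}$ have rank one, and they
differ in dimension. The classes P$_3$ and P$_5$ are singled out by their
isomorphism types.

For $V\simeq\fsl(2)$, the function $-c/2$ is the Casimir element defined by the
Killing form of $\cS=\{\cH,\cH\}$, so it does not depend on the basis. Replacing
$\omega$ by $\lambda\omega$ multiplies it by $\lambda^2$. By part 2, the sign of
$c$ is therefore an invariant of $V$, and it separates P$_2$, I$_4$ and I$_5$.

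The remaining classes are solvable of rank two. For I$_{14A}$ and I$_{14B}$,
the algebra $[V,V]$ has rank at most one, and only I$_{14B}$ has a nonzero
centre. For P$_1$, I$_8$ and I$_{16}$, it has rank two. Of these three, only
I$_{16}$ has dimension greater than three, and $V$ acts on $[V,V]$ with
imaginary eigenvalues in P$_1$ and real ones in I$_8$. \hfill$\square$

\section{Applications}

In this section we recover the other results that accompany the classification
in \cite{Sa}.

\subsection{Equivalence of $\fsl(2)$-Lie--Hamilton systems}

The fields \eqref{model} define the Cayley--Klein Riccati system
\begin{equation}\label{ric}
\dot u=a_0(t)+a_1(t)u+a_2(t)(u^2-cw^2),\qquad \dot w=a_1(t)w+2a_2(t)uw .
\end{equation}
For $c=1,-1,0$, this is the Riccati equation over the complex, split-complex and
dual numbers, respectively. Differentiating $u$ and $w$ shows that each
substitution below takes the given system to \eqref{ric}.

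\begin{center}\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{@{}llll@{}}
\toprule
System & $(u,w)$ & $(a_0,a_1,a_2)$ & $c$\\
\midrule
Milne--Pinney: $\dot x=y$, \ $\dot y=-\Omega^2(t)x+k/x^3$
 & $(-y/x,\,1/x^2)$ & $(\Omega^2,0,1)$ & $k$\\
Kummer--Schwarz: $\dot x=y$, \ $\dot y=\frac{3y^2}{2x}-2kx^3+2b(t)x$
 & $(y/(2x),\,x)$ & $(b,0,1)$ & $k$\\
Coupled Riccati: $\dot z=a_0+a_1z+a_2z^2$ for $z=x,y$
 & $(\frac{x+y}2,\frac{x-y}2)$ & $(a_0,a_1,a_2)$ & $-1$\\
Diffusion Riccati: $\dot x=-\beta(t)+2\gamma(t)x+\alpha(t)(4x^2+c_0y^4)$,
 & $(x,\,y^2/2)$ & $(-\beta,2\gamma,4\alpha)$ & $-c_0$\\
\qquad $\dot y=(\gamma(t)+4\alpha(t)x)y$, \ with $c_0\in\{0,1\}$ & & &\\
\bottomrule
\end{tabular}
\end{center}

\begin{corollary}
The $\fsl(2)$ algebra of each of these systems, and of \eqref{ric}, is of class
{\rm P}$_2$ if $c>0$, {\rm I}$_4$ if $c<0$ and {\rm I}$_5$ if $c=0$. Two such
algebras are locally diffeomorphic at generic points if and only if their
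classes agree. In that case, a $t$-independent change of variables identifies
the systems that have the same coefficients $(a_0,a_1,a_2)$.
\end{corollary}

\begin{proof}
Up to the sign of $w$, each substitution maps each component of the generic set
diffeomorphically onto $w>0$. Rescaling $w$ reduces $c$ to its sign and leaves
the $a_i$ unchanged. Now apply Example \ref{CK} and Theorem \ref{main}.
\end{proof}

\subsection{Comparison with the GKO classification}

Theorem \ref{main} did not need the two facts below. We include them for
completeness, with essentially the arguments of \cite{BBHLS,Sa}.

\begin{note}
The other algebras in the GKO list, numbered as in \cite[Appendix 1]{Sa}, are
not Hamiltonian on any open set. Indeed, I$_2$, I$_3$, I$_7$, I$_{13}$ and
I$_{15}$ contain parallel fields that do not commute, contrary to
\eqref{parallel}. Each of the rest contains $\partial_x$ and $\partial_y$, which
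forces $\omega$ to be constant, together with a field of nonzero divergence.
\end{note}

\begin{note}
The criterion on modular generating systems in \cite{Sa} reads as follows. Let
$V$ be defined on a contractible open set $U$. Suppose that, on a dense open
subset, every $Y\in V$ is a combination $\sum g_iY_i$ of fixed fields $Y_i\in V$
with smooth coefficients. Then $V$ is Hamiltonian for a symplectic form on $U$ if
and only if the $Y_i$ have a common nowhere vanishing integrating factor and
each such expression satisfies
$\operatorname{div}Y=\sum g_i\operatorname{div}Y_i$.

Indeed, $Y$ is Hamiltonian for $f\,\dd x\wedge\dd y$ exactly when
$\operatorname{div}Y=-Yf/f$. The right-hand side is linear over functions in
$Y$, which gives the necessity. Conversely, the two conditions carry this
identity from the $Y_i$ to $Y$ on the dense subset, and hence on $U$. In rank
two the form is unique up to a constant, by the argument used for part 2 of
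Theorem \ref{main}.
\end{note}

\section{Conclusions and outlook}

The twelve classes come from four situations. Rank one gives I$_1$ and I$_{12}$.
In rank two, a minimal abelian ideal gives P$_1$ and P$_5$ when its Hamiltonians
do not commute, and I$_{14A}$, I$_{14B}$, I$_8$ and I$_{16}$ when they do. The
semisimple case gives P$_2$, P$_3$, I$_4$ and I$_5$.

As in \cite{BBHLS,Sa}, the result concerns generic points. It would be
interesting to know how much of the argument survives at points where the rank
drops.

\section*{Appendix: Table of the twelve classes}

The labels are those of \cite{BBHLS,Sa}. The following conventions apply.
\begin{itemize}
\item Throughout, $r\geq1$, $j=1,\dots,r$ and $\rho=1+x^2+y^2$. The function
$\varphi$ is arbitrary and nowhere zero.
\item The functions $1,\xi_1,\dots,\xi_r$ are linearly independent.
\item The $\eta_j$ form a basis of the solution space $E$ of a homogeneous linear
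equation of order $r$ with constant coefficients.
\item Each class is considered where its form $\omega$ is defined.
\item $\overline V$ is the nonsplit central extension of $V$ spanned by $1$ and
the listed Hamiltonians.
\end{itemize}

\begin{center}\footnotesize
\renewcommand{\arraystretch}{1.55}
\begin{tabular}{@{}l>{\raggedright\arraybackslash}p{5.4cm}l
 >{\raggedright\arraybackslash}p{3.9cm}l@{}}
\toprule
Class & Basis of $V$ & $\omega/(\dd x\wedge\dd y)$ & Hamiltonians & LH algebras\\
\midrule
P$_1$ & $\partial_x,\ \partial_y,\ y\partial_x-x\partial_y$ & $1$
 & $y,\ -x,\ \frac12(x^2+y^2)$ & $\overline V$\\
P$_2$ & $\partial_x,\ x\partial_x+y\partial_y,\
 (x^2-y^2)\partial_x+2xy\partial_y$ & $y^{-2}$
 & $-\frac1y,\ -\frac xy,\ -\frac{x^2+y^2}y$ & $V,\ V\oplus\R$\\
P$_3$ & $y\partial_x-x\partial_y$, \ $(1+x^2-y^2)\partial_x+2xy\partial_y$, \
 $2xy\partial_x+(1+y^2-x^2)\partial_y$ & $\rho^{-2}$
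 & $-\frac1{2\rho},\ \frac y\rho,\ -\frac x\rho$ & $V,\ V\oplus\R$\\
P$_5$ & $\partial_x,\ \partial_y,\ x\partial_x-y\partial_y,\ y\partial_x,\
 x\partial_y$ & $1$
 & $y,\ -x,\ xy,\ \frac12y^2,\ -\frac12x^2$ & $\overline V$\\
\midrule
I$_1$ & $\partial_x$ & $\varphi(y)$ & $\int\varphi\,\dd y$ & $V,\ V\oplus\R$\\
I$_4$ & $\partial_x+\partial_y,\ x\partial_x+y\partial_y,\
 x^2\partial_x+y^2\partial_y$ & $(x-y)^{-2}$
 & $\frac1{x-y},\ \frac{x+y}{2(x-y)},\ \frac{xy}{x-y}$ & $V,\ V\oplus\R$\\
I$_5$ & $\partial_x,\ 2x\partial_x+y\partial_y,\ x^2\partial_x+xy\partial_y$
 & $y^{-3}$
 & $-\frac1{2y^2},\ -\frac x{y^2},\ -\frac{x^2}{2y^2}$ & $V,\ V\oplus\R$\\
I$_8$ & $\partial_x,\ \partial_y,\ x\partial_x-y\partial_y$ & $1$
 & $y,\ -x,\ xy$ & $\overline V$\\
I$_{12}$ & $\partial_y,\ \xi_j(x)\partial_y$ & $\varphi(x)$
 & $-\int\varphi\,\dd x,\ -\int\varphi\,\xi_j\,\dd x$ & $V,\ V\oplus\R$\\
I$_{14A}$ & $\partial_x,\ \eta_j(x)\partial_y$, \ with $1\notin E$ & $1$
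 & $y,\ -\int\eta_j\,\dd x$ & $V,\ V\oplus\R$\\
I$_{14B}$ & $\partial_x,\ \eta_j(x)\partial_y$, \ with $1\in E$ & $1$
 & $y,\ -\int\eta_j\,\dd x$ & $\overline V$\\
I$_{16}$ & $\partial_x,\ \partial_y,\ x\partial_x-y\partial_y,\ x^j\partial_y$
 & $1$ & $y,\ -x,\ xy,\ -\frac{x^{j+1}}{j+1}$ & $\overline V$\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
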